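\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\title{Sharp stabilizer transfer for locally compact permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei, Wang and Zhao proved that, under a compact group, any $k$-coloring can be replaced by a coloring from prescribed $k$-element lists without enlarging its stabilizer, up to conjugacy.
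We extend this theorem to all locally compact permutation groups at the cost of one additional list color, and at no cost when the given coloring has suitable finite color classes.
The additional color cannot be removed in general: for each $k\ge2$ we construct connected graphs $G$ and $G'$ of order $2^{\aleph_0}$, with locally compact automorphism groups, such that $D(G)=D'(G')=k$ and $D_\ell(G)=D'_\ell(G')=k+1$.
This disproves the conjecture of Kwa\'sny and Stawiski that $D'_\ell=D'$ for all connected graphs, finite or infinite.
For arbitrary permutation groups there is no bound at all: a group of countable degree can be distinguishable with two colors although no finite list size suffices.
We also strengthen the compact theorem by making the transfer injective on equivalence classes.
Hence identical lists minimize the number of inequivalent distinguishing colorings, and for finite permutation groups we determine all minimizing lists.
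\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, graphs are simple, a coloring is an arbitrary map, $\N=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$.
A group $\Gamma$ acting on a set $X$ acts on its colorings by $(g\cdot c)(x)=c(g^{-1}x)$.
The stabilizer of $c$ is $\Gamma_c$, and colorings in one orbit are \emph{equivalent}.
The setwise and pointwise stabilizers of $Y\subseteq X$ are $\Gamma_Y$ and $\Gamma_{(Y)}$.
A \emph{template} is a coloring $X\to[k]$.
Given finite lists $L(x)$, a coloring $c$ is \emph{legal} if $c(x)\in L(x)$ for all $x$.

We use the notation of~\cite{LWZ}.
Let $\cA\subseteq\Gamma\setminus\{\id\}$ be closed under conjugation; we call such a set a \emph{forbidden family}.
A coloring $c$ \emph{breaks} $\cA$ if $\Gamma_c\cap\cA=\emptyset$, and it is \emph{distinguishing} if $\Gamma_c$ is trivial.
Let $D_\cA(\Gamma,X)$ be the smallest $k$ such that some template $X\to[k]$ breaks $\cA$.
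Let $D_{\ell,\cA}(\Gamma,X)$ be the smallest $k$ such that all assignments of $k$-element lists have a legal coloring that breaks $\cA$.
For distinguishing colorings of a graph $G$, these numbers are written $D(G),D_\ell(G)$ on vertices and $D'(G),D'_\ell(G)$ on edges.

Ferrara, Flesch and Gethner~\cite{FFG} asked whether $D_\ell(G)$ can differ from $D(G)$.
Kwa\'sny and Stawiski~\cite{KS} conjectured that $D'_\ell(G)=D'(G)$ for every connected graph, finite or infinite.
Lei, Wang and Zhao~\cite[Theorem~1.1]{LWZ} settled both problems for finite graphs by the following \emph{stabilizer transfer}.
If a compact group $\Gamma$ acts continuously on a discrete set $X$, then for each template $f:X\to[k]$ and all $k$-element lists, some legal coloring $c$ satisfies $\Gamma_c\le h\Gamma_fh^{-1}$ for some $h\in\Gamma$.

Our first result strengthens this conclusion.
Let $N_\cA(L)$ be the number, possibly infinite, of inequivalent legal colorings that break $\cA$.
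We write $N_\cA(k)$ when every list is $[k]$.

\begin{theorem}[Injective compact transfer]\label{thm:injective}
Suppose that $\Gamma$ is compact and acts continuously on a discrete set $X$, and let $L$ assign $k$-element lists.
One can choose a template $t:X\to[k]$ in each equivalence class, together with a legal coloring $c_t$, so that
\[
 g\cdot c_s=c_t\quad\Longrightarrow\quad g\cdot s=t
\]
for all chosen $s,t$ and all $g\in\Gamma$.
Consequently, $N_\cA(L)\ge N_\cA(k)$ for every forbidden family $\cA$.

If $X$ is finite, $\Gamma\le\Sym(X)$, $\cA=\Gamma\setminus\{\id\}$ and $N_\cA(k)>0$, then equality holds exactly when $L$ is constant on each orbit.
\end{theorem}

The case $s=t$ is the theorem of~\cite{LWZ}.
The inequality and its equality case were proved for finite rooted trees by Ferrara, Gethner, Hartke, Stolee and Wenger~\cite{FGHSW}.
The inequality for a finite symmetric group and $\cA=\emptyset$ is due to Kaul, Mudrock and Straub~\cite{KMS}.

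Our main result requires compactness only for the stabilizer of a finite set.

\begin{theorem}[Locally compact transfer]\label{thm:lc}
Let a topological group $\Gamma$ act continuously on a discrete set $X$, and let $B\subseteq X$ be a finite set with $\Gamma_{(B)}$ compact.
Let $f:X\to[k]$ be a template, and let all lists have at least $k$ colors.
Suppose that each $b\in B$ satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ takes the value $f(b)$ only finitely often on the orbit $\Gamma b$;
\item all lists on $\Gamma b$ have at least $k+1$ colors.
\end{enumerate}
Then there are a legal coloring $c$ and $h\in\Gamma$ with $\Gamma_c\le h\Gamma_fh^{-1}$.

In particular, if $\Gamma\le\Sym(X)$ is locally compact in the topology of pointwise convergence, then
\[
 D_\cA(\Gamma,X)\le D_{\ell,\cA}(\Gamma,X)\le D_\cA(\Gamma,X)+1
\]
for every forbidden family $\cA$ with $D_\cA(\Gamma,X)$ finite.
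\end{theorem}

Taking $B=\emptyset$ recovers the compact theorem, and $X$ may have any cardinality.
The bound $D_\cA+1$ was known when a single point has a compact stabilizer~\cite[Proposition~5.4]{LWZ}.
Applying that argument to each point of $B$ would cost up to $|B|$ additional colors.

Some hypothesis on the group is needed for any bound of this kind.

\begin{theorem}[Arbitrary permutation groups]\label{thm:unbounded}
There is a permutation group on a countably infinite set that has a distinguishing $2$-coloring but, for every $q\in\N$, has an assignment of $q$-element lists with no distinguishing legal coloring.
\end{theorem}

Finally, the upper bound in Theorem~\ref{thm:lc} is attained by graphs.

\begin{theorem}[The additional color is necessary]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $k\ge2$ there are connected graphs $G$ and $G'$ of order $2^{\aleph_0}$ such that
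\[
 D(G)=D'(G')=k,\qquad D_\ell(G)=D'_\ell(G')=k+1.
\]
Both automorphism groups have a compact open normal subgroup.
\item There are a countable connected graph $G$ with $\Gamma=\Aut(G)$ locally compact and a forbidden family $\cA$ such that $D_\cA(\Gamma,V(G))=2$ and $D_{\ell,\cA}(\Gamma,V(G))=3$.
\end{enumerate}
\end{theorem}

Part (i) disproves the conjecture of Kwa\'sny and Stawiski, and shows that the answer to the question of Ferrara, Flesch and Gethner changes when infinite graphs are admitted.
It also shows that stabilizer transfer need not extend through a compact normal subgroup, a point left open in~\cite[Section~7]{LWZ}.
Thus the largest possible value of $D_{\ell,\cA}-D_\cA$ is $0$ for compact permutation groups, $1$ for locally compact ones, and infinite in general.
The graphs in Theorem~\ref{thm:sharp} have vertices of infinite degree.
We do not decide whether $D_\ell=D$ for all connected locally finite graphs; Corollary~\ref{cor:locfin} gives a partial result.

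\section{Injective transfer for compact groups}\label{sec:compact}
In this section $\Gamma$ is compact and acts continuously on a discrete set $X$, so its orbits are finite.
We allow nonempty lists whose size is constant on each orbit but may vary between orbits.
A \emph{rank function} is a map $t:X\to\N$ with $t(x)\le|L(x)|$ for all $x$.
The group permutes the rank functions, and for $k$-element lists they are exactly the templates.

As in~\cite{LWZ}, we maximize a convex potential on one orbit after another.
Injectivity will come from applying convexity in both directions between two maximizers.
Our potential is the total weight of the coloring itself, which is useful for the equality case.

For each orbit $O$, enumerate the finite palette $\bigcup_{x\in O}L(x)$ and give its $i$th color the weight $3^i$.
Denote this weight function by $\omega_O$.
For a rank function $t$ and $x\in O$, let $c_t(x)$ be the $t(x)$th lightest color of $L(x)$, and put
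\[
 \omega_t(x)=\omega_O(c_t(x)),\qquad P_O(t)=\sum_{x\in O}\omega_t(x).
\]

\begin{lemma}[A weight inequality]\label{lem:weight}
For rank functions $s,t$ and an orbit $O$,
\[
 P_O(s)-P_O(t)\ge\sum_{x\in O}\bigl(s(x)-t(x)\bigr)\omega_t(x),
\]
with equality only if $s=t$ on $O$.
\end{lemma}
\begin{proof}
Fix $x\in O$ and put $d=s(x)-t(x)$.
If $d\ge1$, then $\omega_s(x)\ge3^d\omega_t(x)>(1+d)\omega_t(x)$.
If $d\le-1$, then $\omega_s(x)>0\ge(1+d)\omega_t(x)$.
If $d=0$, then $\omega_s(x)=\omega_t(x)$.
Sum over $O$.
\end{proof}

Well-order the orbits.
Call $t$ \emph{heavy} if, for each $g\in\Gamma$, the sequence $\bigl(P_O(g\cdot t)-P_O(t)\bigr)_O$ is either zero or has a negative first nonzero term.

\begin{lemma}[Heavy rank functions]\label{lem:heavy}
Every rank function is equivalent to a heavy one.
If $s,t$ are heavy and $g\cdot c_s=c_t$, then $g\cdot s=t$.
In particular, $\Gamma_{c_t}\le\Gamma_t$ for heavy $t$.
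\end{lemma}
\begin{proof}
List the orbits in order as $(O_\alpha)_{\alpha<\theta}$ and fix a rank function $r$.
Each map $g\mapsto P_{O_\alpha}(g\cdot r)$ is locally constant and takes finitely many values.
Put $C_0=\Gamma$, let $C_{\alpha+1}$ be the subset of $C_\alpha$ on which this map is largest, and let $C_\lambda=\bigcap_{\alpha<\lambda}C_\alpha$ for limit $\lambda$.
These sets are closed, and nonempty by compactness.
Take $h\in C_\theta$.
If $g\cdot r$ and $h\cdot r$ have the same potential on all orbits before $O_\alpha$, then $g\in C_\alpha$, and so $P_{O_\alpha}(g\cdot r)\le P_{O_\alpha}(h\cdot r)$.
Thus $h\cdot r$ is heavy.

Now let $s,t$ be heavy with $g\cdot c_s=c_t$, so that $\omega_s(x)=\omega_t(gx)$ for all $x$.
Put
\[
 u_O=P_O(g\cdot s)-P_O(s),\qquad v_O=P_O(g^{-1}\cdot t)-P_O(t).
\]
Two applications of Lemma~\ref{lem:weight} give
\begin{align*}
 u_O+v_O&=\bigl(P_O(g\cdot s)-P_O(t)\bigr)+\bigl(P_O(g^{-1}\cdot t)-P_O(s)\bigr)\\
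 &\ge\sum_{y\in O}\bigl(s(g^{-1}y)-t(y)\bigr)\omega_t(y)
   +\sum_{x\in O}\bigl(t(gx)-s(x)\bigr)\omega_s(x)=0,
\end{align*}
where the sums cancel under $y=gx$.
Equality forces $g\cdot s=t$ on $O$.
If some pair $(u_O,v_O)$ were nonzero, then at the first such orbit both entries would be nonpositive, because $s$ and $t$ are heavy.
This would give $u_O+v_O<0$.
Hence all the pairs vanish, and $g\cdot s=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Choose a heavy template in each class.
Lemma~\ref{lem:heavy} gives the required implication.
If one template in a class breaks $\cA$, then so does the chosen template $t$, and hence so does $c_t$.
Distinct classes give inequivalent colorings, so $N_\cA(L)\ge N_\cA(k)$.

We turn to the last assertion.
If $L$ is constant on orbits, then $t\mapsto c_t$ is an equivariant bijection from templates to legal colorings, and equality holds.

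Conversely, suppose that $N_\cA(L)=N_\cA(k)=N>0$.
Let $d_1,\ldots,d_N$ represent the distinguishing legal colorings, and let $\cT$ be the set of distinguishing templates.
It consists of $N$ classes of size $|\Gamma|$.
It is also closed under permutations of $[k]$, so for each $x$ the value $t(x)$ is equidistributed as $t$ ranges over $\cT$.

Fix an orbit $O$, put it first in the order, and enumerate its palette arbitrarily.
Heavy representatives $t_1,\ldots,t_N$ of the classes in $\cT$ then maximize $P_O$ on their classes.
After renumbering, $c_{t_i}$ is equivalent to $d_i$, so both have the same multiset of colors on $O$.
Therefore
\begin{equation}\label{eq:average}
 \sum_{i=1}^N\sum_{x\in O}\omega_O(d_i(x))
 =\sum_{i=1}^NP_O(t_i)
 \ge\frac1{|\Gamma|}\sum_{t\in\cT}P_O(t)
 =\frac Nk\sum_{x\in O}\sum_{a\in L(x)}\omega_O(a).
\end{equation}
Average over all enumerations of the palette.
Every color has the same mean weight $\bar\omega$, so both outer expressions have mean $N|O|\bar\omega$.
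Thus~\eqref{eq:average} is an equality for every enumeration, which means that $P_O$ is constant on each class in $\cT$.

This applies to every orbit.
Fix the enumerations and the order; then all members of $\cT$ are heavy.
Given $t\in\cT$ and $g\in\Gamma$, choose representatives $t_1=t,t_2,\ldots,t_N$.
The coloring $c_{g\cdot t}$ is distinguishing, so it equals $h\cdot c_{t_i}$ for some $h$ and $i$.
Lemma~\ref{lem:heavy} gives $h\cdot t_i=g\cdot t$, whence $i=1$ and $h=g$.
Thus $c_{g\cdot t}(gx)=c_t(x)$ for all $x$.
In other words, $L(gx)$ and $L(x)$ have the same $t(x)$th lightest color.
Since $t(x)$ can be any element of $[k]$, we get $L(gx)=L(x)$.
\end{proof}

\section{Locally compact groups}\label{sec:lc}
We extend the device of marking a point with a private color~\cite[Proposition~5.4]{LWZ}.
Here a finite set is marked, after moving $B$ and the template to make that set as large as possible.
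Maximality ensures that the additional color is still available on the orbits that need further marks.

Given $\Gamma$, $f$ and $L$, define the \emph{surplus} of an orbit $O$ by
\[
 \sigma(O)=\min_{x\in O}|L(x)|-|f(O)|.
\]
Call a point $b$ \emph{rare} if $f$ takes the value $f(b)$ only finitely often on $\Gamma b$.

\begin{proposition}[Marking a finite set]\label{prop:marking}
Let a topological group $\Gamma$ act continuously on a discrete set $X$.
Let $f$ be a template, $L$ a list assignment, and $B\subseteq X$ a finite set such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma_{(B)}$ is compact;
\item every orbit has nonnegative surplus;
\item every point of $B$ is rare or lies in an orbit of positive surplus.
\end{enumerate}
Then $\Gamma_c\le\Gamma_{h\cdot f}$ for some legal coloring $c$ and some $h\in\Gamma$.
\end{proposition}
\begin{proof}
We use induction on $|B|$, for all groups at once.
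If $B=\emptyset$, then $\Gamma$ is compact.
On each orbit $O$, shrink the lists to size $|f(O)|$ and rename the values of $f$ as $1,\ldots,|f(O)|$.
This turns $f$ into a rank function with the same stabilizer, and Lemma~\ref{lem:heavy} applies.

Let $B\ne\emptyset$.
Replacing $(f,B)$ by $(h\cdot f,hB)$, for $h\in\Gamma$, affects neither the hypotheses nor the conclusion.
If all orbits meeting $B$ have positive surplus, the same is true of $(h\cdot f,gB)$ for any $g,h\in\Gamma$.
Choose $b\in B$, rare if possible, and a color $a\in L(b)$.
Put
\[
 O=\Gamma b,\qquad j=f(b),\qquad A=\{x\in O:a\in L(x)\},\qquad T=O\cap f^{-1}(j).
\]
When $f$ is replaced by $h\cdot f$, the set $T$ becomes $hT$, while $A$ is unchanged.
We next find a finite set $Y\subseteq A\cap T$ that meets $B$.

\smallskip\noindent\emph{Case 1: $b$ is rare.}
Then $T$ is finite.
Among the elements $h$ with $hb\in A$, choose one maximizing $|A\cap hT|$.
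After replacing $(f,B,b)$ by $(h\cdot f,hB,hb)$, we may assume that $h=\id$.
Put $Y=A\cap T$, so that $b\in Y$.

No $\Gamma_Y$-orbit in $O\setminus Y$ meets both $A$ and $T$.
Otherwise some $h\in\Gamma_Y$ maps a point of $T$ to a point $y\in A\setminus Y$.
Then $hb\in Y\subseteq A$ and $A\cap hT\supseteq Y\cup\{y\}$, contrary to maximality.

\smallskip\noindent\emph{Case 2: no point of $B$ is rare.}
Now all orbits meeting $B$, including $O$, have positive surplus.
Choose $g,h\in\Gamma$ maximizing $|A\cap hT\cap gB|$; the maximum is positive since $b\in A\cap T\cap B$.
After replacing $(f,B)$ by $(h\cdot f,gB)$, we may assume that $g=h=\id$.
Put $Y=A\cap T\cap B$.

No $\Gamma_Y$-orbit in $O\setminus Y$ meets all three of $A$, $T$ and $B$.
Otherwise, for a point $y\in A$ of that orbit, there are $g,h\in\Gamma_Y$ with $y\in hT\cap gB$.
Then $A\cap hT\cap gB\supseteq Y\cup\{y\}$, again contrary to maximality.

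\smallskip
In both cases put $\Lambda=\Gamma_Y$, $B'=B\setminus Y$, and
\[
 L'(x)=\begin{cases}
 \{a\},&x\in Y,\\
 L(x)\setminus\{a\},&x\in O\setminus Y,\\
 L(x),&x\notin O.
 \end{cases}
\]
We verify the hypotheses for $(\Lambda,f,L',B')$.
The group $\Gamma_{(B\cup Y)}$ is closed in $\Gamma_{(B)}$ and has index at most $|Y|!$ in $\Lambda_{(B')}$.
This gives (a).

A $\Lambda$-orbit inside $Y$ has surplus zero, as $f$ is constant on $Y$.
A $\Lambda$-orbit outside $O$ has at least the surplus of the $\Gamma$-orbit containing it.
A $\Lambda$-orbit $S\subseteq O\setminus Y$ has surplus at least $\sigma(O)-1$.
Its surplus is at least $\sigma(O)$ if it misses $A$, since its lists are then unchanged, and also if it misses $T$, since then $j\notin f(S)$.
In Case~1, every such $S$ misses $A$ or $T$.
In Case~2, every such $S$ that meets $B'$ does, and $\sigma(O)\ge1$.
Finally, rare points remain rare for $\Lambda$.
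This proves (b) and (c).

Since $|B'|<|B|$, induction gives a coloring $c$ from the lists $L'$ and $h\in\Lambda$ with $\Lambda_c\le\Lambda_{h\cdot f}$.
The coloring is legal for $L$, and $O\cap c^{-1}(a)=Y$.
Hence $\Gamma_c\le\Lambda$, and so $\Gamma_c=\Lambda_c\le\Gamma_{h\cdot f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Proposition~\ref{prop:marking} gives the first assertion, because $\Gamma_{h\cdot f}=h\Gamma_fh^{-1}$.
If $\Gamma\le\Sym(X)$ is locally compact, a compact neighborhood of the identity contains $\Gamma_{(B)}$ for some finite $B$.
This subgroup is closed, hence compact.
Apply the first assertion to a template $f:X\to[k]$ that breaks $\cA$ and to lists of size $k+1$.
Every conjugate of $\Gamma_f$ is disjoint from $\cA$, so $c$ breaks $\cA$.
The lower bound follows by making all lists equal.
\end{proof}

\section{Actions without stabilizer transfer}\label{sec:failure}
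We construct two actions on countable sets for which the list parameter exceeds the ordinary one.
In both, the lists are modeled on those used by Erd\H os, Rubin and Taylor~\cite{ERT} for complete bipartite graphs.

\subsection{A restricted product}
Let $H=\langle(12),(34),(56)\rangle\le S_6$.
Let $\Delta_0$ consist of the sequences $(g_j)_{j\in\N}$ in $S_6$ with $g_j\in H$ for all but finitely many $j$.
It acts on $\N\times[6]$ by $g(j,i)=(j,g_ji)$.
Let $\cB_0$ consist of the $g\in\Delta_0$ for which either some $g_j$ is a product of three disjoint transpositions, or every $g_j$ is a transposition.
This is a forbidden family.

\begin{proposition}\label{prop:restricted}
Some $2$-coloring of $\N\times[6]$ breaks $\cB_0$, but there are $2$-element lists for which no legal coloring does.
\end{proposition}
\begin{proof}
Color $(j,i)$ by the parity of $i$.
A product of three disjoint transpositions preserves no $3$-element subset of $[6]$.
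If every $g_j$ is a transposition, then some $g_j$ is $(12)$, $(34)$ or $(56)$, and it changes a parity.
So this coloring breaks $\cB_0$.

For each $j$, give both points of the pairs $\{j\}\times\{1,2\}$, $\{j\}\times\{3,4\}$ and $\{j\}\times\{5,6\}$ the lists $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.
Consider a legal coloring.
If for every $j$ one of the three pairs is monochromatic, then swapping one such pair for each $j$ gives a color-preserving element of $\cB_0$.
Otherwise, for some $j$, each of the three colors occurs exactly twice on $\{j\}\times[6]$.
Swapping the two points of each color there, and fixing all other points, again gives a color-preserving element of $\cB_0$.
\end{proof}

\subsection{A free group}
For Theorem~\ref{thm:unbounded} we take one generator for each legal coloring, chosen to preserve that coloring.
Each reduced word in the generators will move some point along a prescribed path, as in Schreier's proof that free groups are residually finite~\cite{Schreier}.
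Free subgroups of $\Sym(\N)$ of rank $2^{\aleph_0}$ are classical~\cite{deBruijn}, and we use the standard device of separating generators by initial segments of binary sequences.
The difficulty is that each generator must respect its own coloring, without depending on the other letters of the word.

Let $\mathcal F$ be the family of nonempty finite subsets of $\N$.
A \emph{layer} is a copy of the countable set $\mathcal F\times\N$.
Its subset $\{S\}\times\N$ is the \emph{cell} of $S$, and the points of this cell have \emph{height} $\min S$.
A subset of a layer is \emph{high} if the heights of its points are unbounded.
For $q\in\N$ and a point $x$ in the cell of $S$, put
\[
 L_q(x)=\begin{cases}
 S,&|S|=q,\\
 \{\min S,\ldots,\min S+q-1\},&\text{otherwise}.
 \end{cases}
\]
Every color in $L_q(x)$ is at least the height of $x$.

\begin{lemma}[Passing between layers]\label{lem:layers}
Let $V,V'$ be disjoint layers, colored by $c$ from the lists $L_q$.
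There is a color-preserving injection $\psi$ from a subset $W\subseteq V$ into $V'$ such that $\psi(Z\cap W)$ is high for every high $Z\subseteq V$.
\end{lemma}
\begin{proof}
For each $q$-element set $S\subseteq\N$, choose a color $\gamma(S)\in S$ that occurs infinitely often on the cell of $S$ in $V'$.
For each $a$ in the range of $\gamma$, choose $S_a$ with $\gamma(S_a)=a$ and $\min S_a$ as large as possible.
This can be done because $\gamma(S)=a$ implies $\min S\le a$.
Let $W$ be the set of points of $V$ whose color is in the range of $\gamma$.
Let $\psi$ map the points of $W$ of color $a$ injectively to points of color $a$ in the cell of $S_a$ in $V'$.

Fix $r\in\N$, and let $M$ be the set of colors $a\ge r$ for which $S_a$ is undefined or $\min S_a<r$.
Then $|M|<q$.
Indeed, if $S\subseteq M$ had $q$ elements, then $a=\gamma(S)$ would lie in $M$ and satisfy $\min S_a\ge\min S\ge r$.

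A high set $Z$ has a point $x$ whose height exceeds $r$ and every element of $M$.
Then $c(x)\ge r$ and $c(x)\notin M$.
So $x\in W$, and $\psi(x)$ has height at least $r$.
As $r$ was arbitrary, $\psi(Z\cap W)$ is high.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
For each $n\in\N$ and each nonempty reduced word
\begin{equation}\label{eq:word}
 w=s_m^{e_m}\cdots s_1^{e_1}\qquad(s_i\in\{0,1\}^n,\ e_i=\pm1)
\end{equation}
in the free group on $\{0,1\}^n$, take layers $V_{w,0},\ldots,V_{w,m}$.
Let $X$ be the disjoint union of all these layers, a countable set.
Let $f$ equal $1$ on the layers $V_{w,0}$ and $2$ elsewhere.

Let $\cC$ be the set of colorings of $X$ that are legal for at least one of the assignments $L_q$.
Since $|\cC|=2^{\aleph_0}$, we can fix an injection $\beta:\cC\to\{0,1\}^\N$.
Write $\beta_n(c)$ for the first $n$ terms of $\beta(c)$.

For $c\in\cC$ we define a permutation $g_c$, separately on the layers of each word~\eqref{eq:word}.
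For every $i$ with $s_i=\beta_n(c)$, let $\psi_{c,w,i}$ be a partial injection from $V_{w,i-1}$ to $V_{w,i}$ given by Lemma~\ref{lem:layers}.
For each $x$ in its domain, draw an arc from $x$ to $\psi_{c,w,i}(x)$ if $e_i=1$, and the reverse arc if $e_i=-1$.

A point of $V_{w,i}$ is joined to at most one point of the preceding layer and at most one point of the following layer.
If it is joined to both, then $s_i=s_{i+1}$, and hence $e_i=e_{i+1}$ because $w$ is reduced.
Thus one of the two arcs enters the point and the other leaves it.
The components of the resulting digraph are therefore finite directed paths, each monochromatic under $c$.
Close each path into a directed cycle, treating isolated points as fixed points.
This defines a permutation $g_c$ of $X$ such that
\begin{equation}\label{eq:generator}
 g_c\cdot c=c,\qquad g_c^{e_i}\text{ extends }\psi_{c,w,i}\text{ whenever }s_i=\beta_n(c).
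\end{equation}
Put $\Delta_1=\langle g_c:c\in\cC\rangle$.

Consider a product $g=g_{c_m}^{e_m}\cdots g_{c_1}^{e_1}$ with $m\ge1$, where $e_i=e_{i+1}$ whenever $c_i=c_{i+1}$.
Choose $n$ so that $\beta_n$ is injective on the set $\{c_1,\ldots,c_m\}$, and put $s_i=\beta_n(c_i)$.
The corresponding word $w$ is reduced.
The whole layer $V_{w,0}$ is high.
By~\eqref{eq:generator}, Lemma~\ref{lem:layers} and induction on $i$, the set
\[
 V_{w,i}\cap g_{c_i}^{e_i}\cdots g_{c_1}^{e_1}(V_{w,0})
\]
is high for every $i\le m$.
In particular, $g$ maps some point of $V_{w,0}$ into $V_{w,m}$, so $g$ does not preserve $f$.

It follows that $f$ is distinguishing for $\Delta_1$, and that the $g_c$ freely generate $\Delta_1$.
In particular, $|\Delta_1|=2^{\aleph_0}$.
For every $q$, each coloring $c$ from the lists $L_q$ is preserved by the nonidentity element $g_c$.
\end{proof}

\section{Graph applications}\label{sec:graphs}
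We give $\Aut(G)$ the topology of pointwise convergence on $V(G)$, for which its actions on vertices and on edges are continuous.
It is closed in $\Sym(V(G))$, so by Tychonoff's theorem every closed subgroup with finite vertex orbits is compact.

\subsection{Two cases of equality}
Injective transfer gives equality for some groups that are not even locally compact.

\begin{corollary}[Components with finite orbits]\label{cor:components}
Suppose that $\Aut(C)$ has finite vertex orbits for every component $C$ of $G$.
Then $D_\ell(G)=D(G)$ if $D(G)$ is finite, and $D'_\ell(G)=D'(G)$ if $D'(G)$ is finite.
\end{corollary}
\begin{proof}
The argument is the same for vertices and edges.
A coloring distinguishes $G$ exactly when it distinguishes each component and no two colored components are isomorphic.
Let $k$ be the ordinary parameter, and fix $k$-element lists.
If exactly $\kappa$ components are isomorphic to $C$, then $C$ has at least $\kappa$ inequivalent distinguishing $k$-colorings.
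By Theorem~\ref{thm:injective}, each of these components has at least $\kappa$ inequivalent distinguishing legal colorings.
Index them by the ordinals below the cardinal $\kappa$ and color them in turn.
At each step the earlier components exclude fewer than $\kappa$ equivalence classes, so a choice remains.
\end{proof}

\begin{corollary}[A finite color class]\label{cor:locfin}
Let $G$ be connected and locally finite, let $\Gamma=\Aut(G)$, and let $X$ be $V(G)$ or $E(G)$.
Let $\cA$ be a forbidden family with $k=D_\cA(\Gamma,X)$ finite.
Suppose that some template $X\to[k]$ breaks $\cA$ and uses one of the $k$ colors only finitely often on some orbit.
Then $D_{\ell,\cA}(\Gamma,X)=k$.
\end{corollary}
\begin{proof}
Fix $k$-element lists.
If the color occurs on the orbit, let $b$ be a point of the orbit with that color; then $b$ is rare.
Otherwise the orbit has positive surplus, and we let $b$ be any of its points.
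The stabilizer of $b$ is compact, because the balls around $b$ are finite.
Apply Proposition~\ref{prop:marking} with $B=\{b\}$.
\end{proof}

\subsection{Graphs that need the additional color}
We now realize the actions of Section~\ref{sec:failure} in graphs.
The added vertices and edges must not help a legal coloring, so we give them just enough local symmetry to use up all $k$ colors.

Let $X$ be partitioned into nonempty finite sets $Q_1,Q_2,\ldots$, and put $U=\prod_n\Sym(Q_n)$.
Let $\Delta$ be a group such that
\begin{equation}\label{eq:setting}
 U\le\Delta\le\Sym(X),\qquad [\Delta:U]\text{ is infinite},\qquad U\text{ has finite orbits on }\Delta/U.
\end{equation}
Define a graph $R$ on $X\sqcup(\Delta/U\times\N)$ by joining $(gU,n)$ to $(gU,n+1)$ and to all points of $gQ_n$.
Thus each coset gives a ray.
We call the vertices outside $X$ \emph{ray vertices}.

\begin{lemma}\label{lem:rays}
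The graph $R$ is connected, $X$ is its set of vertices of infinite degree, and $\Aut(R)=\Delta$, where $h\in\Delta$ acts on ray vertices by $h(gU,n)=(hgU,n)$.
\end{lemma}
\begin{proof}
Every point of $X$ has a neighbor on every ray, and ray vertices have finite degree.
This gives the first two assertions.
The stated action of $\Delta$ preserves adjacency.
Conversely, an automorphism preserves $X$, so it permutes the rays and preserves positions along them.
After composing with an element of $\Delta$, we may assume that it fixes the ray of $U$.
It then preserves each $Q_n$, so after composing with an element of $U$ it fixes $X$ pointwise.
The coset $gU$ is determined by the sequence $gQ_1,gQ_2,\ldots$, so every ray is now fixed as well.
\end{proof}

Fix $k\ge2$.
Obtain $G_k$ from $R$ by replacing each ray vertex $v$ with the independent set $\{v\}\times[k]$, whose members inherit all adjacencies of $v$.
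Obtain $G'_k$ from $R$ by replacing each edge with $k^2$ internally disjoint paths of length two, and attaching one pendant edge at every point of $X$.
Both graphs are connected.
We call the sets $\{v\}\times[k]$, and the families of $k^2$ parallel paths, \emph{bundles}.

In $G_k$, two vertices of finite degree lie in the same bundle exactly when they have the same neighborhood.
In $G'_k$, the vertices of $R$ are those of degree greater than two, and two of them are adjacent in $R$ exactly when they have a common neighbor.
For either graph we therefore get a surjective homomorphism $\pi$ from its automorphism group to $\Aut(R)=\Delta$.
The kernel $K$ consists of the independent permutations of the vertices, or paths, within the bundles.

\begin{proposition}[Realization]\label{prop:realize}
Let $\cB\subseteq\Delta\setminus\{\id\}$ be a forbidden family that is broken by some template $f:X\to[k]$, but by no coloring from a certain assignment $L$ of $k$-element lists.
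Let $(\Gamma,\Omega)$ be $(\Aut(G_k),V(G_k))$ or $(\Aut(G'_k),E(G'_k))$, and put
\[
 \cA=(K\setminus\{\id\})\cup\pi^{-1}(\cB).
\]
Then $\Gamma$ is locally compact, $D_\cA(\Gamma,\Omega)=k$, and $D_{\ell,\cA}(\Gamma,\Omega)=k+1$.
\end{proposition}
\begin{proof}
The family $\cA$ is closed under conjugation.
The elements of $\Omega$ outside the bundles are the points of $X$, or the pendant edges.
We identify them with $X$ in both cases, so that $\varphi\in\Gamma$ acts on them as $\pi(\varphi)$.

In a bundle of $G'_k$, each path carries an ordered pair of colors, read from a chosen end of the bundle.
A coloring breaks $K\setminus\{\id\}$ exactly when, in each bundle, the $k$ vertices have distinct colors, or the $k^2$ paths have distinct pairs.
This requires $k$ colors, and $k$ colors suffice.
Using $f$ on $X$ then breaks $\pi^{-1}(\cB)$ as well.
Hence $D_\cA(\Gamma,\Omega)=k$.

Assign the lists $L$ on $X$ and $[k]$ on all bundles, and let $c$ be a legal coloring that breaks $K\setminus\{\id\}$.
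Each bundle then contains every color in $[k]$ exactly once or, from either end, every pair in $[k]^2$ exactly once.
So each $g\in\Delta$ has a preimage under $\pi$ that preserves the colors on all bundles.
By assumption some $g\in\cB$ preserves $c|_X$.
This preimage of $g$ lies in $\cA$ and preserves $c$.
Hence $D_{\ell,\cA}(\Gamma,\Omega)>k$.

Finally, let $b$ be a vertex of $G_k$ in the bundle of $(U,1)$, or an edge of $G'_k$ incident with $(U,1)$.
In the second case the two ends of $b$ have different degrees.
In both cases, therefore, $\Gamma_b\le\pi^{-1}(U)$.
By~\eqref{eq:setting}, $U$ has finite orbits on $V(R)$, so $\Gamma_b$ has finite vertex orbits.
Thus $\Gamma_b$ is compact and open.
Theorem~\ref{thm:lc} with $B=\{b\}$ gives $D_{\ell,\cA}(\Gamma,\Omega)\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), take $\Delta=\Delta_1$ from the proof of Theorem~\ref{thm:unbounded}, and let the sets $Q_n$ be singletons.
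Then $U$ is trivial, \eqref{eq:setting} holds, and $G_k$ and $G'_k$ have order $2^{\aleph_0}$.
Apply Proposition~\ref{prop:realize} with $\cB=\Delta_1\setminus\{\id\}$ and the lists $L_k$.
The family $\cA$ consists of all nonidentity automorphisms, which gives the stated parameters.
The compact normal subgroup $K$ contains $\Gamma_b$, so it is open.

For (ii), take $\Delta=\Delta_0$, and let the sets $Q_n$ be the pairs $\{j\}\times\{2i-1,2i\}$ with $j\in\N$ and $i\in[3]$.
Then $U=H^\N$ has countably infinite index in $\Delta_0$.
If $g_j\in H$ for all $j>m$, then for $u\in U$ the coset $ugU$ depends only on $u_1,\ldots,u_m$.
So~\eqref{eq:setting} holds and $G_2$ is countable.
Apply Propositions~\ref{prop:restricted} and~\ref{prop:realize} with $\cB=\cB_0$.
\end{proof}

\begin{remark}
In part (i), stabilizer transfer holds for the compact normal subgroup $K$.
It also holds for the quotient $\Delta_1$ acting on $V(R)$, the set of $K$-orbits on $V(G_k)$.
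Indeed, $\Delta_1$ acts freely on the $2^{\aleph_0}$ ray vertices.
From any $2$-element lists, a recursion of length $2^{\aleph_0}$ can therefore give different colors to a new pair $v,gv$ for each $g\ne\id$.
Transfer nevertheless fails for the extension $\Aut(G_k)$.
\end{remark}

\section{Further questions}\label{sec:questions}
The graphs in Theorem~\ref{thm:sharp}(i) are uncountable, and the countable graph in part (ii) needs a special forbidden family.
We do not know whether $D_\ell=D$ and $D'_\ell=D'$ hold for all countable graphs.
The connected locally finite case, raised in~\cite{LWZ}, also remains open.
By Corollary~\ref{cor:locfin}, in a counterexample of that kind every optimal distinguishing coloring would use every color infinitely often on every orbit.

The group in Theorem~\ref{thm:unbounded} became the automorphism group of a graph only after we added vertices with compact stabilizers, and this reduced the gap to one.
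Does $D_\ell(G)\le D(G)+1$ hold for every graph with $D(G)$ finite?

\section{AI Declaration}
This paper, including its proofs, was produced by an AI system.

\end{document}
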